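\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Cyclic runs and Gupta's conjecture on rosaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rosary is a circular word which contains every permutation of its alphabet as a subsequence. In 1981, Gupta conjectured that for every $n\geq2$ there is a rosary on $n$ letters of length at most $n^{2}/2$. Lecouturier and Zmiaikou proved this for even $n$. We prove the conjecture for all $n$, by determining exactly when a certain ``folded word'' contains all permutations with a given number of cyclic increasing runs. For odd $n$, we show that our rosary is as short as possible among those whose neighboring letters differ by $\pm1$ modulo $n$. For each fixed $k\geq3$, we also find, up to an additive constant, the length of a shortest circular word containing all sequences of $k$ distinct letters.
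\end{abstract}

\noindent\textbf{Keywords:} permutations, increasing runs, cyclic descents, subsequences, rosaries

\section{Introduction}

Fix an integer $n\geq2$. Throughout this paper, our \textit{letters} are $0,1,\dots,n-1$, a \textit{word} is a finite sequence of letters, and a \textit{permutation} is a word in which each letter appears exactly once. A \textit{rotation} of a word is obtained by moving a prefix to the end, and a \textit{circular word} is a word considered up to rotation. We say that a circular word $w$ \textit{contains} a word $\pi$ if $\pi$ is a subsequence, not necessarily consecutive, of some rotation of $w$. In that case, $w$ contains every rotation of $\pi$ as well.

A circular word containing all $n!$ permutations is called a \textit{rosary}, and we let $r(n)$ be the length of a shortest rosary. For example, $0121$ is a rosary for $n=3$, because every permutation is a rotation of $012$ or of $021$.

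Rosaries were introduced by Gupta \cite{gupta} as a circular version of Karp's problem \cite[Problem 36]{ckk}, which asks for a shortest ordinary word having all permutations as subsequences. See Engen and Vatter \cite{ev} for a survey of such problems. Gupta conjectured that
\begin{equation}
r(n)\leq\frac{n^{2}}{2}\qquad\text{for all }n\geq2,\label{e-gupta}
\end{equation}
and the conjecture appears in Section E22 of Guy's collection of unsolved problems \cite{guy}.\footnote{Gupta made a second conjecture, about circular words that may be read in either direction. That one was refuted by Hunter \cite{hunter}.}

Lecouturier and Zmiaikou \cite{lz} proved (\ref{e-gupta}) when $n$ is even. For odd $n$, they obtained the weaker bound
\begin{equation}
r(n)<\frac{n^{2}}{2}+\frac{n}{4}-1.\label{e-lz}
\end{equation}
They also observed that a rosary written out twice has every permutation as a subsequence. The lower bound of Kleitman and Kwiatkowski \cite{kk} for Karp's problem therefore gives
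\begin{equation}
r(n)\geq\frac{n^{2}}{2}-C_{\varepsilon}n^{7/4+\varepsilon}\label{e-kk}
\end{equation}
for each $\varepsilon>0$, so the coefficient $1/2$ in (\ref{e-gupta}) cannot be lowered.

In this paper, we prove Gupta's conjecture in full. We show that for every $n\geq2$, reducing
\begin{equation}
0,\;1,\;\dots,\;A-1,\;A,\;A-1,\;\dots,\;1\label{e-folded}
\end{equation}
modulo $n$ yields a rosary when $A=\lfloor n^{2}/4\rfloor$.

The idea of following increasing passes through the alphabet by decreasing ones is already present in \cite{lz}, and for $n=5$ our word is, up to relabeling and rotation, the example given in \cite{guy}. The new ingredient is a counting identity (Lemma \ref{l-count}) which stays exact when $A$ is not a multiple of $n$. This allows the word to turn around in the middle of a pass at no cost. The proof makes no distinction between even and odd $n$.

We proceed as follows. In Section 2, we define cyclic runs and folded words, and we prove that the word (\ref{e-folded}) contains all permutations with $d$ cyclic increasing runs if and only if $A\geq d(n-d)$. In Section 3, we deduce Gupta's conjecture and give two lower bounds for restricted classes of rosaries. In Section 4, we ask only that a circular word contain all sequences of $k$ distinct letters, and we show that for fixed $k\geq3$ the least possible length is $(\lfloor k/2\rfloor+1)n-O(1)$.

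\section{The folding theorem}

\subsection{Basic definitions}

Let $\pi=\pi_{1}\pi_{2}\cdots\pi_{k}$ be a word with $k\geq2$ letters, all distinct, and read its indices modulo $k$. We call $i\in\{1,\dots,k\}$ a \textit{cyclic descent} of $\pi$ if $\pi_{i}>\pi_{i+1}$, and a \textit{cyclic ascent} otherwise. There is always at least one of each.

If we write $\pi$ around a circle and cut it at every cyclic descent, then the resulting pieces are the \textit{cyclic increasing runs} of $\pi$. Their number equals the number of cyclic descents. For example, the cyclic increasing runs of $2053614$ are $2$, $05$, $36$, and $14$.

For the rest of this section, $\pi$ is a permutation with $d$ cyclic descents and $u=n-d$ cyclic ascents. A \textit{lift} of $\pi$ is a sequence of integers $(X_{i})_{i\in\mathbb{Z}}$ satisfying
\begin{equation}
X_{i}\equiv\pi_{i}\pmod n\qquad\text{and}\qquad0<X_{i+1}-X_{i}<n\label{e-lift}
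\end{equation}
for all $i$. Since consecutive letters of $\pi$ are distinct, a lift exists, and it is unique up to adding the same multiple of $n$ to every term. The difference $X_{i+1}-X_{i}$ equals $\pi_{i+1}-\pi_{i}$ at a cyclic ascent and $\pi_{i+1}-\pi_{i}+n$ at a cyclic descent. Summing $n$ consecutive differences gives
\begin{equation}
X_{i+n}=X_{i}+nd.\label{e-period}
\end{equation}

Given a positive integer $A$, the \textit{folded word} $W(n,A)$ is the circular word of length $2A$ obtained by reducing (\ref{e-folded}) modulo $n$. The integer found at a position before this reduction is the \textit{height} of that position. For instance,
\[
W(7,12)=0123456\,012345\,43210\,654321,
\]
where the spaces are only for legibility.

\subsection{Two lemmas on lifts}

Fix a lift $(X_{i})$ of $\pi$. For each integer $j$, let $N_{j}$ be the number of terms of the lift lying in the interval $[jn,jn+A]$. These numbers decide whether $\pi$ is contained in the folded word.

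\begin{lem}\label{l-criterion}
The folded word $W(n,A)$ contains $\pi$ if and only if $N_{j}\geq u+1$ for some $j$, that is, if and only if there are integers $i$ and $j$ such that
\begin{equation}
jn\leq X_{i}\qquad\text{and}\qquad X_{i+u}\leq jn+A.\label{e-window}
\end{equation}
\end{lem}

\begin{proof}
The two conditions are equivalent because the lift is strictly increasing. Suppose that (\ref{e-window}) holds, and define
\[
h_{t}=\begin{cases}
X_{i+t}-jn & \text{if }0\leq t\leq u,\\
X_{i+t}-jn-(t-u)n & \text{if }u<t\leq n.
\end{cases}
\]
By (\ref{e-lift}), we have $h_{t}\equiv\pi_{i+t}\pmod n$ and
\[
h_{0}<h_{1}<\cdots<h_{u}>h_{u+1}>\cdots>h_{n}.
\]
By (\ref{e-period}) and the identity $n-u=d$, we have $h_{n}=h_{0}$. By (\ref{e-window}), we have $h_{0}\geq0$ and $h_{u}\leq A$.

It follows that $h_{0},\dots,h_{u}$ is a subsequence of $0,1,\dots,A$. The numbers $h_{u+1},\dots,h_{n-1}$ decrease and lie strictly between $h_{0}$ and $h_{u}$, so they form a subsequence of $A-1,\dots,1$. Thus $W(n,A)$ contains the rotation $\pi_{i}\pi_{i+1}\cdots\pi_{i+n-1}$ of $\pi$, and hence contains $\pi$.

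Conversely, suppose that $W(n,A)$ contains $\pi$, and choose $n$ positions which spell it. Their heights are distinct, since they are distinct modulo $n$. Reading these heights around the circle from the smallest one, we obtain integers in $[0,A]$ with
\[
h_{0}<h_{1}<\cdots<h_{\ell}>h_{\ell+1}>\cdots>h_{n}=h_{0}
\]
for some $\ell$, and with $h_{t}\equiv\pi_{i+t}\pmod n$ for some $i$ and all $t$.

The difference $h_{t+1}-h_{t}$ is congruent to $X_{i+t+1}-X_{i+t}$ modulo $n$. So by (\ref{e-lift}),
\begin{align}
h_{t+1}-h_{t} & \geq X_{i+t+1}-X_{i+t} &  & \text{for }0\leq t<\ell,\label{e-rise}\\
h_{t+1}-h_{t} & \leq X_{i+t+1}-X_{i+t}-n &  & \text{for }\ell\leq t<n.\label{e-fall}
\end{align}
We claim that $X_{i+u}-X_{i}\leq h_{u}-h_{0}$. If $u\leq\ell$, then this follows by summing (\ref{e-rise}) over $0\leq t<u$. If $u>\ell$, then summing (\ref{e-fall}) over $u\leq t<n$ gives
\[
h_{0}-h_{u}\leq X_{i+n}-X_{i+u}-nd=X_{i}-X_{i+u},
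\]
which is the same inequality.

Finally, let $j$ be the integer for which $X_{i}=jn+h_{0}$. Then $X_{i}\geq jn$ and $X_{i+u}\leq jn+h_{u}\leq jn+A$.
\end{proof}

The individual numbers $N_{j}$ depend on $\pi$. Their sum over a period does not, because every letter appears in $\pi$ exactly once.

\begin{lem}\label{l-count}
We have $N_{0}+N_{1}+\cdots+N_{d-1}=A+1$.
\end{lem}

\begin{proof}
The left-hand side counts pairs $(s,j)$, with $0\leq s\leq A$ and $0\leq j\leq d-1$, such that $s+jn$ is a term of the lift.

Fix $s$. Exactly one letter of $\pi$ is congruent to $s$ modulo $n$. So by (\ref{e-period}), the terms of the lift congruent to $s$ modulo $n$ make up exactly one residue class modulo $nd$. Precisely one of the integers $s,s+n,\dots,s+(d-1)n$ belongs to this class. Therefore each of the $A+1$ values of $s$ occurs in exactly one pair.
\end{proof}

\subsection{Permutations with a given number of cyclic runs}

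Combining the two lemmas gives the exact height needed for each number of runs.

\begin{thm}[Folding Theorem]\label{t-fold}
Let $1\leq d\leq n-1$. The folded word $W(n,A)$ contains every permutation with $d$ cyclic increasing runs if and only if $A\geq d(n-d)$.
\end{thm}

\begin{proof}
Write $u=n-d$. Suppose that $A\geq du$, and let $\pi$ be a permutation with $d$ cyclic increasing runs. By Lemma \ref{l-count}, the $d$ numbers $N_{0},\dots,N_{d-1}$ sum to more than $du$, so one of them is at least $u+1$. Then $W(n,A)$ contains $\pi$ by Lemma \ref{l-criterion}.

For the converse, we construct a permutation whose lift is almost equally spaced. Let $g=\gcd(n,d)$ and $m=n/g$. For $i\in\mathbb{Z}$, set
\[
e_{i}=\left\lfloor \frac{i\bmod n}{m}\right\rfloor \in\{0,1,\dots,g-1\}\qquad\text{and}\qquad X_{i}=id+e_{i}.
\]

First, we check that $X_{0},\dots,X_{n-1}$ are distinct modulo $n$. Suppose that $X_{i}\equiv X_{i'}\pmod n$ with $0\leq i,i'<n$. Reducing modulo $g$ gives $e_{i}=e_{i'}$. Then $n$ divides $(i-i')d$, so $i\equiv i'\pmod m$. Thus $i$ and $i'$ have the same quotient and the same remainder upon division by $m$, and so $i=i'$.

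Next, we check that $0<X_{i+1}-X_{i}<n$. If $g=1$, then every difference equals $d$. If $g>1$, then every difference is $d$, $d+1$, or $d-g+1$. All three lie strictly between $0$ and $n$, because $2\leq g\leq d\leq n-g$.

Since also $X_{i+n}=X_{i}+nd$, the sequence $(X_{i})$ is a lift of a permutation $\pi$, and by (\ref{e-period}) this permutation has $d$ cyclic increasing runs.

Now suppose that $W(n,A)$ contains $\pi$, and take $i$ and $j$ as in (\ref{e-window}). Both $jn$ and $id$ are multiples of $g$, and $e_{i}<g$, so the inequality $jn\leq id+e_{i}$ forces $jn\leq id$. Therefore
\[
A\geq X_{i+u}-jn\geq(i+u)d-id=du.\qedhere
\]
\end{proof}

For example, take $n=7$, $A=12$, and $\pi=2053614$, so that $d=4$ and $u=3$. A lift of $\pi$ is
\[
\dots,\;-3,\;2,\;7,\;12,\;17,\;20,\;22,\;25,\;30,\;35,\;40,\;\dots.
\]
The intervals $[0,12]$, $[7,19]$, $[14,26]$, and $[21,33]$ contain $3$, $3$, $4$, and $3$ of its terms, respectively, for a total of $A+1=13$. Using the third interval, the proof of Lemma \ref{l-criterion} selects the heights $3,6,8,11$ on the way up and $9,7,5$ on the way down. The corresponding letters of $W(7,12)$ spell $3614205$, which is a rotation of $\pi$.

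\section{Short rosaries}

\subsection{Gupta's conjecture}

We can now state our main result.

\begin{thm}\label{t-gupta}
For every $n\geq2$, the folded word $W(n,A)$ is a rosary if and only if $A\geq\lfloor n^{2}/4\rfloor$. Consequently,
\[
r(n)\leq\left\lfloor \frac{n^{2}}{2}\right\rfloor .
\]
\end{thm}

The table below compares the upper bounds on $r(n)$ given by (\ref{e-lz}) and by Theorem \ref{t-gupta} for small odd $n$. The difference between them is asymptotic to $n/4$.

\begin{center}
\begin{tabular}{c|ccccccccc}
$n$ & 3 & 5 & 7 & 9 & 11 & 13 & 15 & 17 & 19\\
\hline
Bound (\ref{e-lz}) & 4 & 12 & 25 & 41 & 62 & 86 & 115 & 147 & 184\\
\hline
Theorem \ref{t-gupta} & 4 & 12 & 24 & 40 & 60 & 84 & 112 & 144 & 180
\end{tabular}
\end{center}

\begin{proof}
Every permutation has between $1$ and $n-1$ cyclic increasing runs, and the maximum of $d(n-d)$ over this range is $\lfloor n^{2}/4\rfloor$. So the first statement follows from Theorem \ref{t-fold}. The length of $W(n,\lfloor n^{2}/4\rfloor)$ is $2\lfloor n^{2}/4\rfloor$, which equals $n^{2}/2$ for even $n$ and $(n^{2}-1)/2$ for odd $n$.
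\end{proof}

\subsection{Two lower bounds}

Theorem \ref{t-gupta} does not determine $r(n)$, whose exact value we do not know. It does, however, give the exact minimum over a large class of words when $n$ is odd. Call a circular word a \textit{walk} if any two neighboring letters differ by $\pm1$ modulo $n$. A folded word is a walk with two changes of direction, but a general walk may have any number of them.

\begin{prop}\label{p-walk}
Let $n\geq3$ be odd. The least length of a walk which is a rosary is $(n^{2}-1)/2$.
\end{prop}

\begin{proof}
By Theorem \ref{t-gupta}, this length is attained. Now take any walk of length $L$ which is a rosary. Its $L$ steps, each equal to $+1$ or $-1$, sum to $cn$ for some integer $c$. Negating all letters modulo $n$ preserves both properties of the word and changes the sign of $c$, so we may assume that $c\leq0$.

Let $d=(n-1)/2$. Since $d$ is relatively prime to $n$, reducing $0,d,2d,\dots,(n-1)d$ modulo $n$ gives a permutation. An occurrence of this permutation cuts the walk into $n$ arcs. The steps along the $t$th arc sum to $d-ns_{t}$ for some integer $s_{t}$, and adding these sums over all arcs gives $s_{1}+\cdots+s_{n}=d-c$.

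Every integer $s$ satisfies $|d-ns|\geq d+s$. This is clear for $s\leq0$, and for $s\geq1$ it is equivalent to $(n-1)s\geq2d=n-1$. The $t$th arc has at least $|d-ns_{t}|$ steps, so
\[
L\geq\sum_{t=1}^{n}(d+s_{t})=nd+d-c\geq(n+1)d=\frac{n^{2}-1}{2}.\qedhere
\]
\end{proof}

Our second bound explains why the odd case of the conjecture cannot be reached with complete passes through the alphabet. Its proof uses the greedy permutation of Kleitman and Kwiatkowski \cite{kk}; see also \cite[Section 4]{ev}.

\begin{prop}\label{p-uniform}
Every rosary has a letter which appears at least $\lceil n/2\rceil$ times. In particular, if $n$ is odd, then a rosary in which all letters appear equally often has length at least $n(n+1)/2$.
\end{prop}

\begin{proof}
Cut the rosary to obtain a word $v$, so that every permutation is a subsequence of $vv$. Let $\pi_{1}$ be the letter whose first appearance in $vv$ is latest, and mark that appearance. Having chosen $\pi_{1},\dots,\pi_{t}$, let $\pi_{t+1}$ be the unchosen letter whose first appearance after the last mark is latest, and mark that appearance.

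Every unchosen letter does appear after the last mark. Indeed, the marks form the leftmost occurrence of $\pi_{1}\cdots\pi_{t}$, and every permutation with this prefix is a subsequence of $vv$.

By construction, $\pi_{n}$ appears before the first mark, between any two consecutive marks among the first $n-1$, and at the $n$th mark. Hence $\pi_{n}$ appears at least $n$ times in $vv$, and so at least $\lceil n/2\rceil$ times in $v$.
\end{proof}

\section{Circular words containing all $k$-permutations}

\subsection{Introduction}

Call a word of $k$ distinct letters a \textit{$k$-permutation}, and let $r(n,k)$ be the length of a shortest circular word containing every $k$-permutation. Thus $r(n,n)=r(n)$ and $r(n,2)=n$.

In view of Theorem \ref{t-gupta}, one might expect that $r(n,k)\leq kn/2$. But Lemma \ref{l-count} relies on every letter being used, and in fact this inequality fails for every $k\geq3$ once $n$ is large.

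\begin{thm}\label{t-k}
For each $k\geq3$, there is a constant $C_{k}$ such that
\[
\left(\left\lfloor \frac{k}{2}\right\rfloor +1\right)n-C_{k}\leq r(n,k)\leq\left(\left\lfloor \frac{k}{2}\right\rfloor +1\right)n
\]
for all $n\geq k$.
\end{thm}

We prove the two inequalities in turn. Throughout, let $m=\lfloor k/2\rfloor$.

\subsection{The upper bound}

Here we use complete passes, in the manner of \cite{lz}. Choose positive integers $a$ and $b$ with $a+b=m+1$ and $|a-b|\leq1$. Let $w$ be the circular word consisting of $a$ copies of $01\cdots(n-1)$ followed by $b$ copies of $(n-1)\cdots10$. It has length $(m+1)n$.

\begin{prop}\label{p-kupper}
The circular word $w$ contains every $k$-permutation.
\end{prop}

\begin{proof}
Let $\pi$ be a $k$-permutation with $d$ cyclic descents and $u=k-d$ cyclic ascents. If $d\leq a$, then we place the cyclic increasing runs of $\pi$ in successive increasing passes. So assume that $d>a$.

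Since $(\sqrt{a}-\sqrt{b})^{2}<1$, the Cauchy--Schwarz inequality gives
\begin{equation}
\frac{a}{d}+\frac{b}{u}\geq\frac{(\sqrt{a}+\sqrt{b})^{2}}{k}=\frac{2(a+b)-(\sqrt{a}-\sqrt{b})^{2}}{k}>\frac{2m+1}{k}\geq1.\label{e-cs}
\end{equation}

There are $d$ ways to choose $a$ cyclically consecutive increasing runs of $\pi$, and each cyclic ascent lies within the chosen runs for exactly $a$ of these choices. Hence some choice accounts for at least $au/d$ cyclic ascents. Place these $a$ runs in the $a$ increasing passes.

The remaining letters of $\pi$ form a word with at most $u-au/d$ ascents, and this number is less than $b$ by (\ref{e-cs}). That word is therefore a concatenation of at most $b$ decreasing words, which we place in the decreasing passes.
\end{proof}

\subsection{The lower bound}

The lower bound in Theorem \ref{t-k} follows from the next proposition, with $C_{k}=(m+1)R_{k}$.

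\begin{prop}\label{p-klower}
For each $k\geq3$, there is an integer $R_{k}$ with the following property: in any circular word containing every $k$-permutation, fewer than $R_{k}$ letters appear at most $m$ times.
\end{prop}

\begin{proof}
By Ramsey's theorem, there is an integer $R_{k}$ such that whenever the pairs from a set of size $R_{k}$ are colored with $\binom{2m}{m}$ colors, some subset of size $k$ has all of its pairs the same color.

Suppose that $R_{k}$ letters appear at most $m$ times each. After inserting extra copies, which destroys no subsequences, we may assume that each of them appears exactly $m$ times. Cut the circle, and let $p_{1}(x)<\cdots<p_{m}(x)$ be the positions of such a letter $x$. Color each pair $x<y$ by the way in which the positions of $x$ interleave with those of $y$. Let $S$ be a set of $k$ letters whose pairs all have the same color, and delete all letters outside $S$. The resulting word $v$, read circularly, contains every arrangement of $S$.

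We claim that $v$ is a concatenation of at most $m$ blocks, each weakly increasing or weakly decreasing. By the choice of $S$, each function $p_{s}$ is monotone on $S$.

Call $s\in\{1,\dots,m-1\}$ a \textit{break} if $p_{s}(y)<p_{s+1}(x)$ for all $x,y\in S$. If $s$ is not a break, then $p_{s+1}(x)<p_{s}(y)$ for some $x\neq y$. By the choice of $S$, this inequality then holds either for all $x<y$, in which case we call $s$ \textit{rising}, or for all $x>y$, in which case we call $s$ \textit{falling}. If $s$ is rising, then both $p_{s}$ and $p_{s+1}$ are increasing on $S$. If $s$ is falling, then both are decreasing. In particular, two consecutive indices which are not breaks have the same type.

Cutting $\{1,\dots,m\}$ after each break divides it into intervals. The positions $p_{s}(x)$ with $s$ in a given interval form a block of consecutive positions of $v$. The block of a one-element interval is monotone, since each $p_{s}$ is.

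Consider a longer interval $\{s,\dots,t\}$ in which $s,\dots,t-1$ are rising. We show by induction on $s'\in\{s,\dots,t\}$ that $p_{s'}(x)<p_{s}(y)$ for all $x<y$ in $S$. This holds for $s'=s$ because $p_{s}$ is increasing. If it holds for some $s'<t$, then taking $x<z<y$ in $S$ gives
\[
p_{s'+1}(x)<p_{s'}(z)<p_{s}(y).
\]
The inequality $p_{s'+1}(x)<p_{s}(y)$ then holds for all $x<y$, by the choice of $S$. The case $s'=t$ says that the block is weakly increasing. In the same way, an interval with falling indices gives a weakly decreasing block, and the claim follows.

Suppose first that all blocks of $v$ are weakly increasing. Then an arrangement of $S$ contained in $v$ has at most $m$ cyclic descents. But the decreasing arrangement has $k-1>m$ cyclic descents, which is a contradiction. Similarly, the blocks cannot all be weakly decreasing. Thus $m\geq2$, and $v$ has blocks of both kinds.

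Now choose $2m$ letters of $S$, and arrange them around a circle so that the $m$ smaller ones alternate with the $m$ larger ones. Cyclic ascents and cyclic descents alternate in this arrangement, so no three consecutive letters are monotone. The arrangement is contained in $v$, and each block of $v$ can hold at most two of its letters. Hence there are exactly $m$ blocks, and each holds exactly two letters.

These $m$ pairs occupy alternate steps of the circle, so they are either all ascents or all descents. This is impossible, because $v$ has blocks of both kinds.
\end{proof}

\end{document}
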